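\documentclass[12pt,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\begin{document}
\title{Classification of the covariant forms of BRST symmetry in Abelian $p$-form gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the covariant, first order, nilpotent symmetries that remove the ghosts of free Abelian $p$-form gauge theories in the Feynman gauge, for any number of fields and any dimension $D\geq 3$. Each of them is obtained from the usual BRST symmetry by a canonical transformation which preserves the Hamiltonian but is in general neither local nor covariant. Locality and covariance lead to the same finer equivalence, and two commuting matrices acting on the scalar fields form a complete invariant for it. For a single $p$-form there is only one class exactly when $D$ is odd, or $2p<D$, or $D\equiv 2$ mod $4$ and $p$ is odd. In the other cases we list all the classes. The 4D 2-form theory has a continuum of them. When the scalar required by dual-BRST symmetry is included, they form a circle with two doubled points, on which BRST and dual-BRST symmetry lie opposite to each other.
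\end{abstract}
\maketitle

\section{Introduction}
Antisymmetric tensor gauge fields are the potentials to which strings and branes couple \cite{kara}, and they take part in the cancellation of anomalies in superstring theory \cite{grsc}. Their gauge transformations are reducible. The BRST quantization \cite{berost} of a $p$-form therefore needs a whole triangle of ghosts, antighosts and ghosts for ghosts \cite{town,sieg,thie}, which disappear from the physical space by the quartet mechanism \cite{kuoj}.

A gauge fixed action can have more than one nilpotent symmetry. Non-local and non-covariant examples were found in QED \cite{lama,tafi,yale}, and Rivelles \cite{rive} and Gaete \cite{gaete} traced such symmetries to canonical transformations of the ghosts. The 4D 2-form theory has a second symmetry which is local and covariant, the dual-BRST symmetry \cite{hama,guma}. So does the 6D 3-form theory \cite{kksm}.

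Rai and Mandal \cite{rama} obtained the dual-BRST charge of the 2-form from the BRST charge by a canonical transformation and concluded that it is not independent. They also produced further forms of both symmetries by redefining the Lagrange multipliers. Krishna, Shukla and Malik \cite{ksm} contested the conclusion. It has since been reached again for a prototypical first class system \cite{mrt,rmt}. These works compare a few explicitly given charges. To our knowledge it has not been determined what all the forms of BRST symmetry are, nor whether all of them are canonical transforms of the usual one. The uniqueness theorem for the Hamiltonian BRST charge \cite{hete} does not decide this. It concerns a fixed constraint surface, and it does not ask the transformation to be local or covariant or to preserve the gauge fixed Hamiltonian.

In this paper we answer both questions for any collection of free Abelian forms in the Feynman gauge. We consider the covariant nilpotent symmetries which are linear, are of first order in derivatives, and have no cohomology at non-zero ghost number. For the 4D 2-form, and for any single $p$-form with $D$ even or $2p<D$, we derive linearity and first order from locality. All these symmetries turn out to be canonical transforms of the usual one (Result \ref{r2}), which extends the conclusion of Ref. \cite{rama} from one charge to all charges, ranks and dimensions. If the transformation has to be local or covariant, independent forms appear. We give a complete invariant for them and determine its range (Results \ref{r3} and \ref{r4}). We then list the classes for a single $p$-form (Result \ref{r5}), find exactly when a collection of forms has only one class (Result \ref{r6}), and locate the dual-BRST symmetry in the list (Result \ref{r7}).

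Our tools are known. Gauge fixed BRST operators linear in the momentum occur in the $OSp$ formalism of Siegel and Zwiebach \cite{sizw}. The relation between linear complexes on a quadric and modules over a graded Clifford algebra is that of Kapranov \cite{kapr}; see also Ref. \cite{kuzn}. We also use the quartet decomposition \cite{kuoj}, the Lefschetz decomposition, and an indefinite version of the Gelfand-Naimark-Segal construction.

The paper is arranged as follows. Sec. II reduces the problem to linear algebra. Sec. III treats the canonical transformations and their invariants. The new forms of BRST symmetry are listed in Sec. IV, and those of the 4D theory with dual-BRST symmetry in Sec. V. Sec. VI contains our conclusions.

\section{Clifford-BRST approach}
\subsection{Nilpotent symmetries of the gauge fixed action}
We take $D\geq3$ and $\eta=(-,+,\dots,+)$. The Lorentz group always means its connected component. The space $\Lambda^j$ of $j$-forms carries the metric $\langle\alpha,\alpha'\rangle=\alpha_{\mu_1\dots\mu_j}\alpha'^{\mu_1\dots\mu_j}/j!$. We write $\iota^\mu$ for the transpose of $dx^\mu\wedge$ and put $\delta=\iota^\mu\partial_\mu$, so that $d\delta+\delta d=\Box$.

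After the auxiliary fields are eliminated, the multiplet of a $p$-form \cite{sieg,thie} consists of $j$-forms $A^{j,i}$ with
\begin{equation}
i,j\geq0,\qquad i+j\leq p,\qquad gh\;A^{j,i}=p-j-2i .
\end{equation}
The gauge field is $A^{p,0}$, and Grassmann parity is ghost number mod 2. The usual BRST transformation is
\begin{equation}
s_bA^{j,i}=dA^{j-1,i}+\delta A^{j+1,i-1},\label{sb}
\end{equation}
where fields outside the triangle are zero.

We take finitely many multiplets, with ranks $0\leq p_a\leq D-1$ and signs $\sigma_a=\pm1$. Ordinary gauge fields have $\sigma_a=1$; the other sign is needed in Sec. V. All the fields together form one field $\Phi$ with values in a real vector space $V=\bigoplus_gV_g$, graded by ghost number. A symmetric non-degenerate metric on $V$ is defined by pairing the slots $(j,i)$ and $(j,p_a-j-i)$ of each multiplet with $\sigma_a$ times the metric of $\Lambda^j$. It pairs $V_g$ with $V_{-g}$, and $T$ denotes the transpose with respect to it. The Feynman gauge action is
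\begin{equation}
S=\frac12\sum_g\epsilon_g\int d^Dx\,\langle\Phi_{-g},\Box\Phi_g\rangle,\qquad \epsilon_g=(-1)^{g(g-1)/2}.\label{act}
\end{equation}
Complex conjugation is taken not to reorder odd factors, so all fields and coefficients are real.

Let $\kappa$ exchange the paired slots. The ghost conjugation $\Phi_g\to\epsilon_g\kappa\Phi_{-g}$ leaves $S$ invariant and exchanges symmetries of ghost number $1$ and $-1$. It is therefore enough to treat ghost number $1$. The class of a symmetry of ghost number $-1$ will mean the class of its conjugate.

We consider the odd transformations
\begin{equation}
s\Phi=q^\mu\partial_\mu\Phi,\qquad q^\mu:V_{g+1}\to V_g,\label{sq}
\end{equation}
where the real matrices $q^\mu$ form a Lorentz vector. Since $\epsilon_{1-g}=\epsilon_g$, we find
\begin{equation}
sS=\sum_{g\geq1}\epsilon_g\int d^Dx\,\langle(q^\mu-q^{\mu T})\partial_\mu\Phi_{1-g},\Box\Phi_g\rangle .
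\end{equation}
Also, $s^2$ vanishes on shell exactly when $q(k)=k_\mu q^\mu$ squares to zero for all null $k$. Thus $s$ is a nilpotent symmetry if and only if
\begin{equation}
q^{\mu T}=q^\mu,\qquad q^\mu q^\nu+q^\nu q^\mu=2\eta^{\mu\nu}\,t\label{cl}
\end{equation}
for some matrix $t$. This matrix equals $(q^1)^2$ and commutes with all $q^\mu$. We also define
\begin{equation}
\gamma=q^0q^1\cdots q^{D-1},\qquad \tau=(-1)^{D(D-1)/2}.
\end{equation}
The matrices $t$ and $\gamma$ are Lorentz invariant, lower $g$ by $2$ and $D$ respectively, and obey
\begin{equation}
t^T=t,\qquad\gamma^T=\tau\gamma,\qquad t\gamma=\gamma t.\label{pair}
\end{equation}
In particular they act on the subspace $N\subset V$ of Lorentz scalars, which consists of the slots $(0,i)$.

For $s_b$, the matrix $q^\mu$ sends $\alpha$ in the slot $(j,i)$ to $dx^\mu\wedge\alpha$ in $(j+1,i)$ plus $\iota^\mu\alpha$ in $(j-1,i+1)$. Eq. (\ref{cl}) holds with $t=t_b$, the shift from $(j,i)$ to $(j,i+1)$. There is no slot with $j=D$, so $\gamma=0$ on $N$.

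The form (\ref{sq}) is no restriction when all ranks have the same parity and either $D$ is even or all $2p_a<D$. To see this, let $s$ be any Poincar\'e invariant symmetry of ghost number 1, with $s\Phi$ a polynomial in the fields and their derivatives without constant term. On shell $\Box s\Phi=0$. On plane waves with null momenta, the part of degree $r$ in the fields therefore gives a polynomial $F$ with $(k_1+\dots+k_r)^2F(k_1,\dots,k_r)=0$. For $r\geq2$ the first factor is non-zero on a dense set, so this part vanishes on shell. On shell the linear part is a combination of the covariant operators $1,d,\delta,d\delta$ and their products with the Hodge star. It connects forms whose degrees $j,j'$ have opposite parity, which excludes $1$ and $d\delta$. For even $D$ it also excludes their products with the star. For $2p_a<D$ we have $j+j'\leq D-2$, and the star cannot occur at all. Only first order terms remain. For the other theories we take Eq. (\ref{sq}) as part of the definition.

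\subsection{Removal of the ghosts}
Fix a null $k\neq0$. The physical one-particle states of momentum $k$ are described by
\begin{equation}
{\cal H}=\ker q(k)/{\rm im}\,q(k).
\end{equation}
We call a solution of Eq. (\ref{cl}) a {\it form of BRST symmetry} if ${\cal H}$ lies entirely at ghost number zero.

The boost in a Lorentzian 2-plane containing $k$ grades $V$ by a weight $w\in\{-1,0,1\}$, and $q(k)$ raises $w$ by one. The complex splits into the pieces
\begin{equation}
V^{-1}_{g+1}\longrightarrow V^0_g\longrightarrow V^{1}_{g-1}.\label{mesh}
\end{equation}
Let $\Lambda^r_\perp$ denote the $r$-forms transverse to the plane. The weight zero part of $\Lambda^j$ is $\Lambda_\perp^j\oplus\Lambda_\perp^{j-2}$, and each of the other two parts is $\Lambda_\perp^{j-1}$. The number $f(j,g)$ of $j$-forms of ghost number $g$ in one multiplet is $1$ if $|g|\leq p-j$ and $g\equiv p-j$ mod 2, and is $0$ otherwise. The coefficient of $\dim\Lambda^r_\perp$ in the Euler number of (\ref{mesh}) is thus
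\begin{equation}
f(r,g)+f(r+2,g)-f(r+1,g+1)-f(r+1,g-1)=\delta_{rp}\,\delta_{g0}.
\end{equation}
Hence every solution of Eq. (\ref{cl}) satisfies
\begin{equation}
\dim{\cal H}^0_g-\dim{\cal H}^{-1}_{g+1}-\dim{\cal H}^1_{g-1}=\delta_{g0}\sum_a\binom{D-2}{p_a}.\label{euler}
\end{equation}
Because $q(k)$ is symmetric, ${\cal H}^{-1}$ is dual to ${\cal H}^1$. If ${\cal H}^1=0$, Eq. (\ref{euler}) shows that ${\cal H}$ lies at $g=0$. Conversely, if ${\cal H}$ lies at $g=0$, the equation with $g=1$ gives ${\cal H}^1=0$.

Let ${\cal A}$ be the abstract algebra generated by symbols $q^\mu,t$ with the anticommutation relations (\ref{cl}). The products $q^{\mu_1}\cdots q^{\mu_j}t^i$ with $\mu_1<\dots<\mu_j$ form a basis of it. So ${\cal A}=\bigoplus_j\Lambda^j\otimes\mathbb R[t]$, and left multiplication is given by
\begin{equation}
q^\mu=dx^\mu\wedge{}+t\,\iota^\mu .\label{left}
\end{equation}
Every element of ${\cal A}$ of weight one is $q(k)$ times an element of weight zero. Therefore $V={\cal A}N$ implies $V^1=q(k)V^0$, which says that ${\cal H}^1=0$.

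Conversely, suppose that ${\cal H}^1=0$, and put $qV=\sum_\mu q^\mu V$. The Lorentz representation $V/qV$ has no weight $1$, and so no weight $-1$ either. The boosts act trivially on it, so it consists of scalars. Thus $V=N+qV$. Since the $q^\mu$ lower $g$, iteration gives $V={\cal A}N$. We have shown the following.

\begin{result}\label{r1}
A solution of Eq. (\ref{cl}) is a form of BRST symmetry if and only if the $q^\mu$ generate $V$ from the scalars $N$.
\end{result}

This holds for $s_b$, since each multiplet is generated by its slot $(0,0)$. The cohomology of $s_b$ is represented by the transverse components of the gauge fields, whose norms have the signs $\sigma_a$.

\section{Canonical transformations}
We use canonical transformations which preserve the Hamiltonian, the momentum and the ghost number. If such a transformation fixes $\Phi=0$ and relates two linear symmetries, so does its linear part. We may therefore take it to be linear. It then multiplies the amplitude of $e^{ikx}$, for $k$ on the forward light cone, by a complex matrix $U(k)$ which preserves $g$. The conditions that it be canonical and take $q$ to $q'$ are
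\begin{equation}
U(k)^\dagger U(k)=1,\qquad U(k)\,q(k)=q'(k)\,U(k),\label{can}
\end{equation}
where $U^\dagger=\bar U^T$. For a {\it local} transformation $U(k)$ is a polynomial, and covariance is not required. For a {\it covariant} one $U(Rk)=RU(k)R^{-1}$ for all Lorentz transformations $R$, and locality is not required. We call $U$ {\it rigid} if it is constant, real and Lorentz invariant.

\subsection{General transformations}
Let $q$ be a form of BRST symmetry. Fix a null momentum $k_*$ and put $Q=q(k_*)$. All subspaces below are chosen graded and invariant under the compact group $SO(D-2)$ of rotations fixing $k_*$.

We have $\ker Q=({\rm im}\,Q)^\perp$. Represent ${\cal H}$ by a complement of ${\rm im}\,Q$ in $\ker Q$. It lies in $V_0$ and its metric is non-degenerate. In ${\cal H}^\perp$ the subspace ${\rm im}\,Q$ is null and has half the dimension. Take a complement $Z$ of it, and define $b(z)\in{\rm im}\,Q$ by $\langle b(z),z'\rangle=\langle z,z'\rangle$ for $z,z'\in Z$. Replacing $z$ by $z-\frac12b(z)$ makes $Z$ null. This gives the quartet decomposition
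\begin{equation}
V={\cal H}\oplus Z\oplus QZ .
\end{equation}
The metric of $Z\oplus QZ$ is fixed by the non-degenerate symmetric form $\langle z,Qz'\rangle$, which pairs $Z_g$ with $Z_{1-g}$.

For $g\geq1$ we have $V_g\cong Z_g\oplus Z_{g+1}$. Descending from the largest $g$, we see that the representations $Z_g$ with $g\geq1$ do not depend on $q$. Given a second form $q'$, choose equivariant isomorphisms $Z_g\to Z'_g$ for $g\geq1$, and use their inverse transposes for $g\leq0$. This gives an isometry $Z\oplus QZ\to Z'\oplus Q'Z'$ which intertwines $Q$ and $Q'$.

A representation of a compact group with an invariant metric is determined by its positive and negative parts. We have $V_0={\cal H}\oplus(Z_0\oplus QZ_1)$, and both parts of the second summand are isomorphic to $Z_1$. Hence ${\cal H}$ and ${\cal H}'$ are equivariantly isometric as well. We obtain a real isometry $U_*$ of $V$ which commutes with $SO(D-2)$ and satisfies $U_*Q=Q'U_*$. The formula
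\begin{equation}
U(\lambda Rk_*)=RU_*R^{-1},\qquad\lambda>0,\quad R\in SO(D-1),
\end{equation}
is then well defined and solves Eq. (\ref{can}).

\begin{result}\label{r2}
Every form of BRST symmetry is obtained from $s_b$ by a canonical transformation which preserves the Hamiltonian, commutes with spatial rotations, and has $U(k)$ smooth and bounded for $k\neq0$. In particular, if all $\sigma_a=1$, the physical states of every form have positive norm.
\end{result}

\subsection{Local and covariant transformations}
The matrix just constructed can depend on the direction of $k$ as $k\to0$. For a local transformation, on the other hand, $U(\lambda k)$ tends to a matrix $U_0$ independent of $k$ as $\lambda\to0$.

The same is true for a covariant transformation. Decompose $U(k_*)=\sum_wU^{(w)}$ by boost weight. Each term is annihilated by the generators of the null rotations fixing $k_*$, and these raise the weight. By the representation theory of $sl(2)$, only $w\geq0$ can occur, and $U^{(0)}$ is also annihilated by the lowering generators. So $U^{(0)}$ is Lorentz invariant, and $U(\lambda k_*)=\sum_w\lambda^wU^{(w)}$ tends to it. By rotation the limit is the same in all directions.

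Suppose now that two forms $q,q'$ are related by any transformation with such a limit. Null vectors span momentum space, so Eq. (\ref{can}) gives
\begin{equation}
U_0^\dagger U_0=1,\qquad U_0q^\mu=q'^\mu U_0 .
\end{equation}
We first make $U_0$ Lorentz invariant, working with the complexification of $V$. The matrices which preserve $g$ and intertwine $q^\mu$ with $q'^\mu$ form a finite dimensional Lorentz representation. Let $U_1$ be the invariant component of $U_0$ in it. Each intertwiner induces a map $V/qV\to V/q'V$. By Result \ref{r1} both quotients consist of scalars, so $U_1$ and $U_0$ induce the same map.

Let ${\cal E}$ be the algebra of matrices which preserve $g$ and commute with all $q^\mu$. It is closed under $\dagger$. Let $J\subset{\cal E}$ be the ideal of those which map $V$ into $qV$. We have just seen that $U_1=U_0(1+X)$ with $X\in J$. The ideal $J$ is nilpotent, because sufficiently long products of the $q^\mu$ vanish. Then $J^\dagger$ and $J+J^\dagger$ are nilpotent ideals too. Thus $U_1^\dagger U_1=1+Y$, where $Y\in{\cal E}$ is nilpotent, hermitian and Lorentz invariant. The matrix
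\begin{equation}
U_2=U_1(1+Y)^{-1/2},
\end{equation}
defined by a terminating series, is a unitary and Lorentz invariant intertwiner.

Next we make it real. The matrix $M=\bar U_2^{-1}U_2\in{\cal E}$ is Lorentz invariant and obeys $M^\dagger=\bar M=M^{-1}$. Multiplying $U_2$ by a phase, we arrange that $M$ has no negative eigenvalue. Its principal square root is a polynomial in $M$ and obeys the same two relations. Hence $U_3=U_2M^{-1/2}$ is a unitary invariant intertwiner, and $\bar U_3=\bar U_2M^{1/2}=U_3$. It is rigid. A rigid transformation is both local and covariant, so we arrive at the following statement.

\begin{result}\label{r3}
Two forms of BRST symmetry are related by a local canonical transformation if and only if they are related by a covariant one, and if and only if they are related by a rigid one.
\end{result}

We call such forms {\it equivalent}.

\subsection{Complete invariants}
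By a {\it pair} we mean any two real matrices $(t,\gamma)$ on $N$ which lower $g$ by $2$ and $D$ and obey Eq. (\ref{pair}). Two pairs are equivalent if they are conjugate under an isometry of $N$ that preserves $g$. Equivalent forms have equivalent pairs. We now reconstruct the form from its pair.

Given a pair, consider the ${\cal A}$-module
\begin{equation}
W={\cal A}\otimes_{\mathbb R[t]}N,\qquad W_g=\bigoplus_{j=0}^D\Lambda^j\otimes N_{g+j}.
\end{equation}
For $x\in{\cal A}$, let $x^T$ be obtained by reversing the order of the factors. Let $E$ project ${\cal A}$ on its Lorentz invariant part $\mathbb R[t]\oplus\mathbb R[t]\,q^0\cdots q^{D-1}$, which acts on $N$ through the pair. The bilinear form
\begin{equation}
(x\otimes v,\,y\otimes v')=\langle v,E(x^Ty)\,v'\rangle\label{gns}
\end{equation}
is symmetric and Lorentz invariant, and the $q^\mu$ are symmetric with respect to it. Its null space $W^\perp$ is therefore a graded submodule.

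A product of two basis monomials contributes to $E$ only if their index sets are equal or complementary. Define the Hodge star by $\alpha^T\wedge\alpha'=\langle\alpha,\star\alpha'\rangle\,dx^0\wedge\dots\wedge dx^{D-1}$ for forms of complementary degrees. Then $\star^T=\tau\star$ and $\star^T\star=-1$. For $\alpha\in\Lambda^j$, Eq. (\ref{gns}) becomes
\begin{equation}
(\alpha\otimes v,\,\alpha'\otimes v')=\langle\alpha,\alpha'\rangle\langle v,t^jv'\rangle+\langle\alpha,\star\alpha'\rangle\langle v,\gamma v'\rangle .
\end{equation}
For $j<D/2$ we identify $\Lambda^{D-j}$ with $\Lambda^j$ by the star. On the corresponding part of $W_0$ the bilinear form is the metric of $\Lambda^j$ times the form
\begin{equation}
G_j(v\oplus v')=\langle v,t^jv\rangle+2\langle v,\gamma v'\rangle-\langle v',t^{D-j}v'\rangle,\qquad v\in N_j,\ v'\in N_{D-j}.\label{gj}
\end{equation}
For $D=2n$ there remains the part $\Lambda^n\otimes N_n$, on which it is given by the map
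\begin{equation}
G_n=1\otimes t^n+\star\otimes\gamma:\quad\Lambda^n\otimes N_n\to\Lambda^n\otimes N_{-n}.\label{gn}
\end{equation}
We call the pair {\it regular} if all $G_j$ with $0\leq j\leq D/2$ are non-degenerate, and those with $j<D/2$ have the same signatures as for $(t_b,0)$.

Suppose first that the pair comes from a form of BRST symmetry. The map $W\to V$, $x\otimes v\mapsto xv$, is onto by Result \ref{r1}. It preserves the bilinear forms, because only the invariant part of $x^Ty$ has matrix elements between scalars. Hence
\begin{equation}
V\cong W/W^\perp ,\label{rec}
\end{equation}
and an equivalence of pairs extends to a rigid transformation. For $s_b$, counting slots shows that $W_g\to V_g$ is bijective for $g\geq0$. As a Lorentz representation $W_g$ does not depend on the pair. So $W_0\to V_0$ is an isometry for every form, and the pair is regular.

Conversely, take any regular pair. Then $W^\perp$ has no component with $g=0$. Suppose that it contains some $w\neq0$ with $g>0$, and take the least such $g$. Then $q^\mu w=0$ for all $\mu$, and so $tw=0$. By Eq. (\ref{left}), $dx^\mu\wedge w=0$ for all $\mu$. This puts $w$ in $\Lambda^D\otimes N_{g+D}$, which is zero, a contradiction. Thus $V'=W/W^\perp$ has $V'_g=W_g\cong V_g$ for $g\geq0$, and $V'_{-g}$ is dual to $V'_g$.

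It remains to compare the metrics of $V'_0$ and $V_0$. The $\Lambda^j$ with $j<D/2$ are inequivalent and absolutely irreducible, so on these parts the signatures of the $G_j$ determine the metric. On a given number of copies of $\Lambda^n$, all non-degenerate invariant metrics are equivalent. Indeed, for $D\equiv0$ mod 4 the star is a complex structure and such a metric is the real part of a complex symmetric form. For $D\equiv2$ mod 4 the two eigenspaces of the star are inequivalent real representations dual to each other, and the metric is a perfect pairing of their multiplicity spaces.

So $V'$ is isomorphic to $V$ as a graded Lorentz representation with metric. The subspace $1\otimes N$ embeds isometrically in $V'$, exhausts its scalars by dimension, and generates it. By Eq. (\ref{gns}), $t$ and $q^0\cdots q^{D-1}$ act on this subspace as the given pair. Result \ref{r1} now shows that the pair comes from a form of BRST symmetry.

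\begin{result}\label{r4}
For any ranks $0\leq p_a\leq D-1$ and any signs $\sigma_a$, restriction of $t$ and $\gamma$ to the scalars is a bijection from the equivalence classes of forms of BRST symmetry to the equivalence classes of regular pairs.
\end{result}

\section{New forms of BRST symmetry}
In this section all the gauge fields are ordinary and propagating, that is, $\sigma_a=1$ and $0\leq p_a\leq D-2$.

Consider first a regular pair with $\gamma=0$. By Eqs. (\ref{gj}) and (\ref{gn}), all the maps $t^j:N_j\to N_{-j}$ are bijective. Let $p$ be the largest ghost number, and choose $e\in N_p$ with $\langle e,t^pe\rangle=\pm1$. The string $e,te,\dots,t^pe$ spans a non-degenerate subspace invariant under $t$. We repeat the step in its orthogonal complement. This splits $N$ into strings whose lengths are fixed by the numbers $\dim N_g$. By Eq. (\ref{rec}), the form is the usual symmetry of multiplets of ranks $p_a$ with certain signs. Each multiplet has physical states, and these have positive norm by Result \ref{r2}, so all the signs are positive. Therefore {\it a form is equivalent to $s_b$ if and only if $\gamma$ vanishes on $N$}.

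\subsection{A single $p$-form}
Here $N$ has a basis $e_p,e_{p-2},\dots,e_{-p}$ with $\langle e_g,e_{-g}\rangle=1$. Its isometries which preserve $g$ are the rescalings $e_g\to\lambda_ge_g$ with $\lambda_g\lambda_{-g}=1$. If $D$ is odd or $2p<D$, no two of these ghost numbers differ by $D$. Then $\gamma=0$ and there is one class.

Let now $D=2n\leq2p$, and write $te_g=t_ge_{g-2}$ and $\gamma e_g=\gamma_ge_{g-D}$. The index of $\gamma_g$ runs over the set
\begin{equation}
L=\{D-p,\,D-p+2,\dots,p\},\qquad |L|=m=p-n+1 .
\end{equation}
Eq. (\ref{pair}) reads
\begin{equation}
t_g=t_{2-g},\qquad\gamma_g=\tau\gamma_{D-g},\qquad t_{g-D}\,\gamma_g=\gamma_{g-2}\,t_g ,\label{thin}
\end{equation}
the last relation being for $g,g-2\in L$. For $g\geq0$ put $P_g=\langle e_g,t^ge_g\rangle=t_gt_{g-2}\cdots t_{2-g}$. This is a square if $p$ is even, and $t_1$ times a square if $p$ is odd.

For $j\leq D-p-2$ the form $G_j$ is the number $P_j$, which must be positive. This makes all $P_g$ non-negative. For $g\in L$ with $g>n$, the form $G_{D-g}$ must have signature $(1,1)$, which means $P_{D-g}P_g+\gamma_g^2>0$. Here $P_g\neq0$ implies $P_{D-g}\neq0$. If $n\in L$, then $G_n=P_n+\gamma_n\star$ is invertible unless both terms vanish, because either $\star^2=-1$ or $\gamma_n=0$. Regularity is therefore the condition
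\begin{equation}
P_{D-p-2}>0,\qquad (P_g,\gamma_g)\neq(0,0)\quad\mbox{for all }g\in L,\ g\geq n.\label{reg}
\end{equation}
Choosing the $\lambda_g$ successively for increasing $g>0$, we set every non-zero $t_g$ equal to 1. There are two cases.

If $P_p\neq0$, all $t_g$ equal 1, and Eq. (\ref{thin}) gives
\begin{equation}
\gamma=c\,t^{n},\qquad c=\tau c .\label{cinv}
\end{equation}
Condition (\ref{reg}) holds, and $c$ is unchanged by conjugation. For $D\equiv0$ mod 4 we obtain one class for each real $c$. For $D\equiv2$ mod 4 we obtain only the class of $s_b$.

Now let $P_p=0$. Suppose that $\gamma_g=0$ for some $g\in L$ with $n\leq g<p$. Then $P_g\neq0$, and so its factor $t_{g+2-D}$ is non-zero. Eq. (\ref{thin}) yields
\begin{equation}
\gamma_g=0\quad\Longrightarrow\quad\gamma_{g+2}=0 .\label{prop}
\end{equation}
This would lead to $\gamma_p=P_p=0$, contrary to (\ref{reg}). Using $\gamma_g=\tau\gamma_{D-g}$, we conclude that no $\gamma_g$ vanishes. The second condition in (\ref{reg}) then holds automatically.

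Cut $L$ between $g$ and $g-2$ whenever $t_g=0$. By Eq. (\ref{thin}) the cuts are symmetric under the reflection $g\to D-g$. The lengths of the segments thus form a palindromic composition
\begin{equation}
m=m_1+\dots+m_r,\qquad m_l=m_{r+1-l}.
\end{equation}
The $t_g$ with $0<g\leq D-p-2$ equal 1 by (\ref{reg}). The only other datum in $t$ is $\nu=t_{D-p}\in\{0,1\}$. The condition $P_p=0$ excludes $r=\nu=1$.

Eq. (\ref{thin}) now says precisely that $\gamma_g$ is constant on each segment and that its values on mirror segments differ by the factor $\tau$. The rescalings which preserve $t$ have one factor for each segment. This factor is arbitrary, except that it is $\pm1$ on the lowest segment when $\nu=1$. The value of $\gamma_g$ is multiplied by the product of the factors of its segment and of the mirror segment. For two distinct mirror segments we can therefore set $\gamma_g=1$ on the upper one. If $r$ is odd, the middle segment is its own mirror image. This requires $\tau=1$, and $\gamma_g$ can be set to $\pm1$ there, the sign being an invariant.

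The classes with $P_p=0$ are thus labelled by the composition, by $\nu$, and by a sign when $r$ is odd. The number of palindromic compositions with odd $r$ is $K_o=2^{\lfloor(m-1)/2\rfloor}$. The number with even $r$ is $K_e=2^{m/2-1}$ for even $m$ and $K_e=0$ for odd $m$. There are $2K_e$ classes when $\tau=-1$, and $2K_e+4K_o-2$ when $\tau=1$.

\begin{result}\label{r5}
For a single $p$-form with $0\leq p\leq D-2$, and with $m=p+1-D/2$, the equivalence classes of forms of BRST symmetry are as follows.
\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
Theory & Classes\\
\hline
$D$ odd, or $2p<D$ & one\\
$D\equiv2$ mod $4$, $2p\geq D$, $p$ odd & one\\
$D\equiv2$ mod $4$, $2p\geq D$, $p$ even & $1+2^{m/2}$\\
$D\equiv0$ mod $4$, $2p\geq D$, $p$ even & a line $c\in\mathbb R$ and $2^{(m+3)/2}-2$ others\\
$D\equiv0$ mod $4$, $2p\geq D$, $p$ odd & a line $c\in\mathbb R$ and $3\cdot2^{m/2}-2$ others\\
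\hline
\end{tabular}
\end{center}
\end{result}

For example, the Maxwell field has one class in every dimension. The 4-form in $D=6$ and the 6-form in $D=10$ have exactly three.

\subsection{Several forms}
Call two multiplets $a,b$ {\it resonant} if $p_a+p_b-D$ is even and non-negative. Suppose that two distinct multiplets are resonant, and let $e^a,e^b$ be the unit vectors of their slots $(0,0)$. We take $t=t_b$ and put
\begin{equation}
\gamma\,t^ie^a=c\,t^{\,i+(D+p_b-p_a)/2}e^b,\qquad \gamma\,t^ie^b=\tau c\,t^{\,i+(D+p_a-p_b)/2}e^a ,
\end{equation}
with $\gamma=0$ on the other strings. This is consistent with $t^{p_a+1}e^a=t^{p_b+1}e^b=0$ and satisfies Eq. (\ref{pair}). Regularity is an open condition, so the pair is regular for small $c\neq0$. It gives a form inequivalent to $s_b$. We also get such a form whenever one of the multiplets has one by itself.

Suppose that neither of these happens. A non-zero $\gamma$ needs two scalars whose ghost numbers differ by $D$, and the multiplets containing them are resonant. They must be the same multiplet. By Result \ref{r5} its rank $p$ is odd and $D=2n\equiv2$ mod 4. There is only one such multiplet, since two would be resonant with each other. For the same reason $N_{\pm g}$ is one dimensional for $g\in L$, and $\gamma$ is again described by the numbers $\gamma_g$.

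Now $n\in L$, and $\gamma_n=0$ because $\tau=-1$. The step (\ref{prop}) still applies. Indeed, if $\gamma_g=0$, non-degeneracy of $G_{D-g}$ gives $t^gN_g\neq0$. So $t$ is injective on the line $N_{g+2-D}$, and $t\gamma=\gamma t$ gives $\gamma_{g+2}=0$. Hence $\gamma=0$.

\begin{result}\label{r6}
For a collection of forms, every form of BRST symmetry is equivalent to the usual one if and only if no two distinct multiplets are resonant and each multiplet belongs to one of the first two rows of Result \ref{r5}. In particular this holds when $2p_a<D$ for all $a$.
\end{result}

\section{New forms of dual-BRST symmetry}
We now take $D=4$, where the star on 2-forms is symmetric and $\star^2=-1$. The 2-form multiplet consists of $B,C,\bar C,\beta,\bar\beta$ and a scalar $\varphi_1$. The theory of Refs. \cite{hama,guma,rama} has a further scalar $\varphi_2$, which is a multiplet with $p=0$ and $\sigma=-1$. To compare with these papers we keep two gauge parameters $\xi,\zeta\neq0$:
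\begin{equation}
{\cal L}=\frac12\langle B,(\delta d+\xi\,d\delta)B\rangle+\frac12\varphi\cdot\Box\varphi+\langle\bar C,(\delta d+\zeta\,d\delta)C\rangle-\bar\beta\Box\beta .\label{l4}
\end{equation}
Here $\varphi=(\varphi_1,\varphi_2)$ and $u\cdot\varphi=\xi u_1\varphi_1-u_2\varphi_2$. For constants $x,y$ and $u=(u_1,u_2)$ consider
\begin{eqnarray}
&&sB=(x+y\star)\,dC,\qquad sC=d\beta,\qquad s\beta=0,\qquad s\varphi=\zeta u\,\delta C,\nonumber\\
&&s\bar C=\delta(\xi x+y\star)B+d(u\cdot\varphi),\qquad s\bar\beta=\zeta\,\delta\bar C .\label{fam}
\end{eqnarray}
Since $\delta\star d=0$, the first two terms of ${\cal L}$ vary into $\langle B,\Box(\xi x+y\star)dC\rangle+\zeta(u\cdot\varphi)\Box\delta C$, up to a divergence. This is cancelled by the variation of $\bar C$. The variations of $C$ and $\bar\beta$ cancel each other. Further,
\begin{equation}
s^2\bar C=(\xi x^2-y^2)\,\delta dC+\zeta(u\cdot u)\,d\delta C,\qquad s^2\varphi=\zeta u\Box\beta,\qquad s^2\bar\beta=\zeta\Box(u\cdot\varphi),
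\end{equation}
and $s^2$ vanishes on the other fields. So Eq. (\ref{fam}) is a nilpotent symmetry when
\begin{equation}
u\cdot u=\xi x^2-y^2.\label{quad}
\end{equation}
The choice $u=(x,y)=(1,0)$ is the BRST symmetry. The choice $u=(x,y)=(0,1)$ is the anti-dual-BRST symmetry, the ghost conjugate of the dual one. These two are known to anticommute \cite{hama}, which accounts for the solutions with $u=(x,y)$.

\subsection{Feynman gauge}
Let $\xi=\zeta=1$, and let $e$ be the unit vector of the slot of $\beta$. An arbitrary pair is specified by $u=te\in N_0=\mathbb R^{1,1}$ and by $\gamma_2=\langle e,\gamma e\rangle$. It is regular exactly when $G_2=u\cdot u+\gamma_2\star$ is non-zero. The equivalences are
\begin{equation}
(u,\gamma_2)\to(\lambda Ou,\lambda^2\gamma_2),\qquad\lambda\neq0,\quad O\in O(1,1).
\end{equation}
We may thus set $u\cdot u=\cos2\theta$ and $\gamma_2=\sin2\theta$, and $\theta$ mod $\pi$ is an invariant. The group $O(1,1)$ is transitive on the non-zero vectors of given norm. So $\theta$ fixes the class, except that at $\theta=\pm\pi/4$ the vector $u$ can be either zero or non-zero.

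All these pairs are realized by Eq. (\ref{fam}) with $x=\cos\theta$ and $y=\sin\theta$. Indeed, $s^2\varphi=u\Box\beta$ gives $te=u$, and
\begin{equation}
\langle e,\gamma e\rangle=\langle q^1q^0e,q^2q^3e\rangle=\langle dx^1\wedge dx^0,(x+y\star)^2\,dx^2\wedge dx^3\rangle=\sin2\theta .
\end{equation}
Without $\varphi_2$ the same argument applies with $u\in\mathbb R$, so that $\cos2\theta\geq0$. Recalling from Sec. II that Eq. (\ref{sq}) is no restriction here, we obtain the complete list.

\begin{result}\label{r7}
In the Feynman gauge 4D 2-form theory, every local covariant nilpotent symmetry of ghost number $1$ which fixes $\Phi=0$ and removes the ghosts is equivalent, on shell, to one of the symmetries (\ref{fam}). With $\varphi_2$, the classes form the circle $\theta\in\mathbb R/\pi\mathbb Z$ with the points $\pm\pi/4$ doubled. The BRST symmetry lies at $\theta=0$ and the dual-BRST symmetry at $\theta=\pi/2$. Without $\varphi_2$, the classes form the interval $|\theta|\leq\pi/4$, and all of them have physical states of positive norm.
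\end{result}

The interior of this interval is the line of Result \ref{r5}, with $c=\tan2\theta$, and its ends are the two other classes. A redefinition of the auxiliary fields alone, such as that of the multipliers in Ref. \cite{rama}, does not change $s\Phi$ on shell and gives no further class.

For $\cos2\theta\neq0$ the new forms can be made nilpotent off shell. Put $F=\delta(x+y\star)B+d(u\cdot\varphi)$. Introduce an auxiliary 1-form $H$ and odd auxiliary scalars $\rho,\bar\rho$, and add to ${\cal L}$ the terms
\begin{equation}
\frac{\langle H-F,H-F\rangle}{2\cos2\theta}+(\bar\rho-\delta\bar C)(\rho-\delta C).\label{aux}
\end{equation}
Keep $sB$, $sC$ and $s\beta$, and set $s\bar C=H$, $s\varphi=u\rho$, $s\bar\beta=\bar\rho$ and $sH=s\rho=s\bar\rho=0$. Then $s^2=0$ identically. Up to a divergence,
\begin{equation}
s{\cal L}=\langle H-F,\Box C\rangle+(u\cdot\varphi)\Box(\rho-\delta C)-(\bar\rho-\delta\bar C)\Box\beta .
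\end{equation}
This is cancelled by the variation of (\ref{aux}), because $sF=\cos2\theta\,(\delta dC+d\rho)$ and $\delta F=\Box(u\cdot\varphi)$.

\subsection{Other covariant gauges}
For general $\xi,\zeta$ we do not claim that Eq. (\ref{fam}) is exhaustive, but we can still separate its members. Let two of them be related by a local canonical transformation, given by a differential operator $U(\partial)$ with constant term $U_0$. Affine functions of the coordinates solve the field equations. Applying the intertwining relation to them gives $U_0q^\mu=q'^\mu U_0$. On the conjugate fields $\beta,\bar\beta$ the matrix $U_0$ acts by factors $\lambda,\lambda^{-1}$. The tensor $\Theta^{\mu\nu\rho\sigma}=\langle e,q^\mu q^\nu q^\rho q^\sigma e\rangle$ is therefore multiplied by a positive number. From Eq. (\ref{fam}),
\begin{equation}
(\Theta^{2112},\Theta^{0123})=\zeta\left(\xi x^2-y^2,\;(1+\xi)\,xy\right),
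\end{equation}
and the direction of this vector is an invariant. There is thus a continuum of locally inequivalent symmetries for every $\xi\neq-1$. For every $\xi>0$ the BRST and dual-BRST symmetries give opposite directions, so no local canonical transformation relates them.

At $\xi=-1$ the operator $\delta d-d\delta$ anticommutes with the star, and $\varphi\cdot\varphi=-\varphi_1^2-\varphi_2^2$. The rotations $B\to\exp(\omega\star)B$ and the rotations of $(\varphi_1,\varphi_2)$ then leave the action invariant. They relate all the solutions of Eq. (\ref{quad}) with $x^2+y^2=1$. The gauge fixing term in the covariant action of Ref. \cite{rama} has this sign, and the transformation found there is real. Refs. \cite{hama,ksm} have $\xi=1$, and the discrete duality given there contains a factor $i$. Our invariant shows that in this gauge it cannot be replaced by any real local canonical transformation.

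\section{Conclusion}
We have classified the covariant first order forms of BRST symmetry of free Abelian $p$-form theories in the Feynman gauge. Whether such a form is independent of the usual one has two precise answers. It never is if all canonical transformations preserving the Hamiltonian are allowed. If the transformation must be local or covariant, the class of the form is given by the matrices $t$ and $\gamma$ on the scalar fields. For ordinary propagating gauge fields the form is then independent exactly when $\gamma\neq0$, and Results \ref{r5} and \ref{r6} say when this can occur. The 4D Kalb-Ramond theory already has a continuum of independent forms, with no additional field and with physical states of positive norm.

Some questions remain open. We have not treated symmetries with zero or two derivatives, which the argument of Sec. II does not exclude when the ranks have mixed parity, or when $D$ is odd and $2p>D$. Outside the Feynman gauge we have an invariant for the 4D 2-form but no complete list. It would also be interesting to know which of the classes survive the introduction of interactions.

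\begin{thebibliography}{99}
\bibitem{kara} M. Kalb and P. Ramond, Phys. Rev. D {\bf 9}, 2273 (1974).
\bibitem{grsc} M. B. Green and J. H. Schwarz, Phys. Lett. B {\bf 149}, 117 (1984).
\bibitem{berost} C. Becchi, A. Rouet and R. Stora, Ann. Phys. {\bf 98}, 287 (1976); I. V. Tyutin, Lebedev preprint FIAN 39 (1975).
\bibitem{town} P. K. Townsend, Phys. Lett. B {\bf 88}, 97 (1979).
\bibitem{sieg} W. Siegel, Phys. Lett. B {\bf 93}, 170 (1980).
\bibitem{thie} J. Thierry-Mieg, Nucl. Phys. B {\bf 335}, 334 (1990).
\bibitem{kuoj} T. Kugo and I. Ojima, Prog. Theor. Phys. Suppl. {\bf 66}, 1 (1979).
\bibitem{lama} M. Lavelle and D. McMullan, Phys. Rev. Lett. {\bf 71}, 3758 (1993).
\bibitem{tafi} Z. Tang and D. Finkelstein, Phys. Rev. Lett. {\bf 73}, 3055 (1994).
\bibitem{yale} H. S. Yang and B.-H. Lee, J. Math. Phys. {\bf 37}, 6106 (1996).
\bibitem{rive} V. O. Rivelles, {\it The several guises of the BRST symmetry}, arXiv:hep-th/9510136.
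\bibitem{gaete} P. Gaete, Mod. Phys. Lett. A {\bf 17}, 319 (2002), arXiv:hep-th/0005203.
\bibitem{hama} E. Harikumar, R. P. Malik and M. Sivakumar, J. Phys. A {\bf 33}, 7149 (2000), arXiv:hep-th/0004145.
\bibitem{guma} S. Gupta and R. P. Malik, Eur. Phys. J. C {\bf 58}, 517 (2008).
\bibitem{kksm} R. Kumar, S. Krishna, A. Shukla and R. P. Malik, arXiv:1111.5907 and arXiv:1203.5519.
\bibitem{rama} S. K. Rai and B. P. Mandal, {\it Various forms of BRST symmetry in Abelian 2-form gauge theory}, arXiv:1003.1380.
\bibitem{ksm} S. Krishna, A. Shukla and R. P. Malik, {\it Comments on the dual-BRST symmetry}, arXiv:1109.4806.
\bibitem{mrt} B. P. Mandal, S. K. Rai and R. Thibes, EPL {\bf 144}, 14001 (2023).
\bibitem{rmt} S. K. Rai, B. P. Mandal and R. Thibes, {\it Forms of BRST symmetry on a prototypical first-class system}, arXiv:2505.24233.
\bibitem{hete} M. Henneaux and C. Teitelboim, {\it Quantization of Gauge Systems} (Princeton University Press, 1992).
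\bibitem{sizw} W. Siegel and B. Zwiebach, Nucl. Phys. B {\bf 282}, 125 (1987).
\bibitem{kapr} M. M. Kapranov, Invent. Math. {\bf 92}, 479 (1988).
\bibitem{kuzn} A. Kuznetsov, {\it Derived categories of quadric fibrations and intersections of quadrics}, arXiv:math/0510670.
\end{thebibliography}
\end{document}
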